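\documentclass[12pt]{article}

\usepackage[leqno]{amsmath}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{co}[theorem]{Corollary}
\newtheorem{lm}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fe}{{\mathfrak e}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}

\begin{document}

\title{Periodicity of hyperplane arrangements over residually finite domains
modulo arbitrary ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kamiya, Takemura and Terao proved that the complement of an integral
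arrangement modulo $q$ is counted by a quasi-polynomial. Kuroda and Tsujie
extended this to residually finite Dedekind domains. We remove the Dedekind
hypothesis, as well as commutativity: we prove the theorem for every
residually finite domain and every nonzero ideal, invertible or not, and we
find the minimum period. The greatest common divisor has to be replaced by a
congruence relation on ideals. For commutative rings we prove converses,
which show that this replacement is forced and that the class of rings is
essentially as large as possible. We also prove that the intersection lattices
are periodic.
\end{abstract}

\section{Introduction}

A matrix with entries in a domain $R$ defines a central hyperplane arrangement
$\calA$ over the field of fractions. It can also be read modulo an ideal $I$,
and then it defines an arrangement $\calA_I$ in $(R/I)^m$. If the norm
$N(I)=|R/I|$ is finite, one may ask how the size of the complement
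$M(\calA_I)$ varies with $I$. For $R=\bbZ$ and $I=q\bbZ$, Kamiya, Takemura and
Terao \cite[Theorem 2.4]{ktt08} showed that it is a monic quasi-polynomial in
$q$ with an explicit period $\rho_0$, and that the constituent belonging to $q$
depends only on $\gcd\{\rho_0,q\}$. Their theorem grew out of the finite field
method of Athanasiadis \cite{ath}. Higashitani, Tran and Yoshinaga \cite{hty}
proved that $\rho_0$ is the minimum period. Kuroda and Tsujie \cite{kut}
extended both results to Dedekind domains whose proper quotients are finite,
with $I+\rho_0$ in the role of the greatest common divisor. As far as we know,
this is the largest class of rings treated so far.

In this paper we assume only that $R$ is a domain whose nonzero one-sided
ideals have finite index. This covers every order in a number field or in a
division algebra over $\bbQ$, such as the Lipschitz and Hurwitz quaternions.
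The known statement does not carry over word for word. Over
$\bbZ[2\sqrt{-1}]$ there is an arrangement of three lines for which
$|M(\calA_I)|$ is not a function of $N(I)$ and $I+\rho$, whatever nonzero ideal
$\rho$ is chosen. The reason is that $I+\rho$ is too coarse a substitute for
the residue class of $I$. We use a finer relation, congruence of ideals modulo
$\rho$, which reduces to $I+\rho=I'+\rho$ for invertible ideals.

Our main result (Theorem \ref{thm:main}) is that $|M(\calA_I)|$ is a monic
quasi-polynomial in $N(I)$. That is, $|M(\calA_I)|=f_I(N(I))$ for all $I\ne0$,
where $f_I$ runs over a finite set of monic polynomials and depends only on the
congruence class of $I$ modulo an explicit ideal $\rho_0$. Moreover, $\rho_0$
is the minimum period. For Dedekind domains this gives back the theorems quoted
above. For commutative rings we then prove three converses.
\begin{itemize}
\item The original form of the theorem, with $I+\rho$, holds for all
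arrangements only if $R$ is Dedekind (Corollary \ref{co:dedekind}).
\item Congruence cannot be replaced by a coarser system of relations. Over an
order in a number field, for each $\rho$ there is an arrangement whose
constituents separate all the classes modulo $\rho$
(Theorem \ref{thm:separate}).
\item An infinite finitely generated ring over which every arrangement is
counted by finitely many polynomials is, up to a finite ideal, one of our
domains (Theorem \ref{thm:rings}).
\end{itemize}

The proofs in \cite{ktt08,kut} rest on elementary divisors, which do not exist
in our setting. We compare each intersection of hyperplanes with the
intersection of a maximal independent subfamily instead. Our congruence is a
semilocal variant of the equivalence that defines the ray class monoid of
Deligne and Ribet \cite{der}; see also \cite{bds}, and Kopp \cite{kop} for ray
class monoids of orders. As in \cite{hty}, the minimality of the period comes
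from an absence of cancellation, which we obtain from the classical grouping of
subsets by external activity \cite{cra}. Non-maximal orders have appeared in
the work of Moci, Pagaria, Pismataro and Vargas \cite{mppv} on elliptic
arrangements, where a different property of arithmetic matroids, also named
after the gcd, is shown to fail. For other extensions of \cite{ktt08}, over
$\bbZ$ or over Dedekind domains, see \cite{caf,ktt11,knt,uch}.

The remainder of this section fixes the notation. Section \ref{sec:quasi}
contains the main theorem and its relation to the characteristic polynomial.
The converses are proved in Section \ref{sec:converse}, and Section
\ref{sec:lattice} deals with intersection lattices.

\subsection{Setup and notation}

By a {\it residually finite domain} we mean an infinite domain $R$, not
necessarily commutative, in which every nonzero left ideal and every nonzero
right ideal has finite index. Except in Section \ref{subsec:rings}, $R$ is such
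a ring. It is Noetherian on both sides, so it has a two-sided division ring of
fractions $K$. A {\it modulus} is a nonzero right ideal $I$, and
$N(I):=|R/I|$. The letter $\rho$ always denotes a nonzero two-sided ideal.

Let $C=(c_1,\ldots,c_n)$ be an $m\times n$ matrix over $R$ with nonzero
columns. It defines the arrangement $\calA$ of the hyperplanes $xc_j=0$ in the
space $K^m$ of row vectors. For a modulus $I$, the arrangement $\calA_I$
consists of the subgroups
\[
H_{j,I}:=\{x\in(R/I)^m: xc_j=0\},\qquad 1\le j\le n,
\]
and $M(\calA_I)$ is the complement of their union. For
$J\subseteq\{1,\ldots,n\}$, let $C_J$ be the submatrix with columns $c_j$,
$j\in J$, and put
\[
H_{J,I}:=\bigcap_{j\in J}H_{j,I},\quad \ell(J):=\rank C_J,\quad
P_J:=R^mC_J,\quad Q_J:=R^J/P_J .
\]
Here $H_{\emptyset,I}=(R/I)^m$, and $X^J$ is the set of row vectors indexed by
$J$ with entries in $X$. Thus $P_J$ and $Q_J$ are left $R$-modules. Spans of
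columns are taken with coefficients on the right. We call $J$ {\it independent}
if $\ell(J)=|J|$, and we reserve the letter $B$ for independent sets.

The map $(R/I)^m\to(R/I)^J$ given by $C_J$ has kernel $H_{J,I}$, image
$P_J/(P_J\cap I^J)$ and cokernel $Q_J/IQ_J$. Hence
\begin{equation}\label{eq:d}
d_J(I):=\frac{|H_{J,I}|}{N(I)^{m-\ell(J)}}
=\frac{N(I)^{\ell(J)}}{[P_J:P_J\cap I^J]}
=\frac{|Q_J/IQ_J|}{N(I)^{|J|-\ell(J)}} .
\end{equation}
We define the {\it constituent} at $I$ to be the monic polynomial
\begin{equation}\label{eq:f}
f_I(t):=\sum_{J}(-1)^{|J|}d_J(I)\,t^{m-\ell(J)}
=\sum_{r=0}^{\rank C}(-1)^r\beta_r(I)\,t^{m-r}\in\bbQ[t].
\end{equation}
By inclusion-exclusion, $|M(\calA_I)|=f_I(N(I))$. The problem is to find out
how $f_I$ depends on $I$.

We say that two moduli are {\it congruent} modulo $\rho$, and write
$I\equiv I'$, if there are $u\in K$ and a nonzero central element $s\in1+\rho$
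such that
\begin{equation}\label{eq:cong}
sI'\subseteq uI\subseteq I',\qquad (u-1)I\subseteq\rho .
\end{equation}
In words, multiplication by $u$ is a map $I\to I'$ that is an isomorphism near
$\rho$ and does not change residues modulo $\rho$. A function of $I$ has
{\it period} $\rho$ if it takes equal values at moduli that are congruent
modulo $\rho$. A nonzero two-sided ideal contained in a period is again a
period. A period that contains all the others is the {\it minimum period}.

\begin{lm}\label{lm:cong}
\begin{enumerate}
\item Congruence modulo $\rho$ is an equivalence relation, and $I\equiv I'$
implies $I+\rho=I'+\rho$.
\item If $a,a'\in R$ are nonzero and $a-a'\in\rho$, then $aR\equiv a'R$.
\item If $R$ is commutative and $I,I'$ are invertible, then $I\equiv I'$ if and
only if $I+\rho=I'+\rho$.
\item If $R$ is an order in a finite-dimensional division algebra over $\bbQ$,
then there are finitely many classes modulo $\rho$.
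\end{enumerate}
\end{lm}

\begin{proof}
1. Reflexivity is clear, and transitivity follows by multiplying the $u$'s and
the $s$'s. Given \eqref{eq:cong}, put $v=su^{-1}$. Then
$sI\subseteq vI'\subseteq I$. For $y\in I'$, the elements $vy$, $uvy=sy$ and
$y$ have the same residue modulo $\rho$. This proves symmetry. Since
$I\subseteq I'+\rho$, the last claim follows as well.

2. Take $u=a'a^{-1}$ and $s=1$.

3. Modulo $\rho=R$ any two moduli are congruent: take nonzero $u\in I'$ and
$s\in uI$. Let $\rho\ne R$ and $I+\rho=I'+\rho$. The invertible module
$I/\rho I$ over the finite ring $R/\rho$ is generated by some $a\in I$.
Nakayama's lemma gives $s\in1+\rho$ with $sI\subseteq aR$, so $aR\equiv I$ with
$u=1$. Likewise $a'R\equiv I'$ for some $a'$. Now $a$ and $a'$ generate the
same ideal of $R/\rho$, which is a product of local rings. So there are
$e,e'\in R$ with $a'-ae\in\rho$ and $ee'\in1+\rho$. We have $a'R\equiv aeR$ by
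part 2, and $aeR\equiv aR$ with $u=1$, $s=ee'$.

4. By the Jordan--Zassenhaus theorem \cite[(26.4)]{rei}, the moduli fall into
finitely many isomorphism classes. Those isomorphic to a given $L$ have the
form $aL$, with $a$ in the lattice $\{a\in K:aL\subseteq R\}$. The sublattice
$\{a:aL\subseteq\rho\}$ has finite index. If it contains $a-a'$, then
$aL\equiv a'L$ with $u=a'a^{-1}$, $s=1$.
\end{proof}

As a running example, let $i=\sqrt{-1}$, $R=\bbZ[2i]\subset\calO=\bbZ[i]$ and
\begin{equation}\label{eq:example}
C=\begin{pmatrix}0&2&2i\\ 1&-1&-1\end{pmatrix}.
\end{equation}
The arrangement consists of the three lines $y=0$, $y=2x$ and $y=2ix$.

\section{Characteristic quasi-polynomial}
\label{sec:quasi}

\subsection{Via independent sets}

Let $B$ be independent. Then $C_B$ has a left inverse over $K$. Clearing
denominators, we find a nonzero $e\in R$ with $(Re)^B\subseteq P_B$. Thus $Q_B$
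is finite, and $\fe(B):=\Ann Q_B$ is a nonzero two-sided ideal with
$\fe(B)^B\subseteq P_B$. Define
\begin{equation}\label{eq:rho0}
\fe_r:=\bigcap_{|B|=r}\fe(B)\quad(0\le r\le\rank C),\qquad
\rho_0:=\bigcap_B\fe(B).
\end{equation}

Now fix any $J$ and a maximal independent subset $B\subseteq J$. The projection
$K^mC_J\to K^B$ is injective, so the torsion submodule
$T_J:=(K^mC_J\cap R^J)/P_J$ of $Q_J$ embeds in $Q_B$. Therefore
$\rho_0=\bigcap_J\Ann T_J$. Over $\bbZ$ and over Dedekind domains, this is the
least common multiple of the largest elementary divisors of the matrices $C_J$,
that is, the period of \cite{ktt08,kut}.

For $j\in J$, write $c_j=C_B\lambda_j$ with a column $\lambda_j$ over $K$. Note
that $P_B\lambda_j=R^mc_j\subseteq R$, and that $y\lambda_j$ is the $j$th
coordinate of $y$ when $j\in B$. Consider the additive groups
\[
Y_J(I):=\{y\in P_B: y\lambda_j\in I\text{ for all }j\in J\}
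\ \subseteq\ Y_B(I)=P_B\cap I^B .
\]

\begin{lm}\label{lm:index}
We have $(I\fe(B))^B\subseteq Y_J(I)$ and
\begin{equation}\label{eq:index}
d_J(I)=\frac{|Q_B/IQ_B|}{[Y_B(I):Y_J(I)]} .
\end{equation}
For any nonzero $e\in\fe(B)$, the numerator and the denominator both divide
$[R:Re]^{|B|}$. In particular, $d_J$ takes finitely many values.
\end{lm}

\begin{proof}
The inclusion holds because $(I\fe(B))^B\subseteq IP_B$ and
$IP_B\lambda_j\subseteq I$. The preimage of $H_{J,I}$ in $R^m$ is also the
preimage of $Y_J(I)$ under the surjection $R^m\to P_B$, $x\mapsto xC_B$. The
same holds with $B$ in place of $J$. Hence
$[H_{B,I}:H_{J,I}]=[Y_B(I):Y_J(I)]$. Since $d_B(I)=|Q_B/IQ_B|$ by \eqref{eq:d},
we get \eqref{eq:index}.

The numerator divides $|Q_B|$, which divides $[R:Re]^{|B|}$. The denominator
divides $[I:Ie]^{|B|}$ by the inclusion just proved. Finally,
$[R:I][I:Ie]=[R:Re][Re:Ie]$ and $[Re:Ie]=[R:I]$, so $[I:Ie]=[R:Re]$.
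\end{proof}

\begin{lm}\label{lm:periodic}
The function $d_J$ has period $\fe(B)$.
\end{lm}

\begin{proof}
Suppose that \eqref{eq:cong} holds with $\rho=\fe(B)$. The numerator in
\eqref{eq:index} depends only on $I+\fe(B)$, so it is the same for $I$ and
$I'$.

Let $y\in Y_B(I)$. Then $uy-y\in\fe(B)^B\subseteq P_B$, so $uy\in P_B$. Also
$y\lambda_j\in I$ implies $uy\lambda_j\in I'$. Hence multiplication by $u$
induces a homomorphism
\[
Y_B(I)/Y_J(I)\longrightarrow Y_B(I')/Y_J(I').
\]
In the same way, $v=su^{-1}$ induces a homomorphism in the other direction.
Both composites are multiplication by $s$. For $y\in Y_B(I)$ we have
$sy-y=y(s-1)\in(I\fe(B))^B\subseteq Y_J(I)$, and similarly for $I'$. So both
composites are identity maps, and the denominators in \eqref{eq:index} agree.
\end{proof}

It follows that $\fe_r$ is a period of $\beta_r$, and that $\rho_0$ is a period
of $I\mapsto f_I$.

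\subsection{The minimum period}

To see that these periods cannot be improved, we rewrite $\beta_r$ as a sum of
nonnegative terms. For an independent set $B$, put
\[
E(B):=\{j\notin B: c_j\text{ lies in the span of the }c_b
\text{ with }b\in B,\ b>j\}.
\]
Each $J$ satisfies $B\subseteq J\subseteq B\cup E(B)$ for exactly one $B$,
namely for the set of $j\in J$ such that $c_j$ is not in the span of the $c_k$
with $k\in J$, $k>j$. Grouping the terms of \eqref{eq:f} according to $B$ and
using inclusion-exclusion, we obtain
\begin{equation}\label{eq:positive}
\beta_r(I)=N(I)^{r-m}\sum_{|B|=r}
\Bigl|H_{B,I}\setminus\bigcup_{j\in E(B)}H_{j,I}\Bigr| .
\end{equation}
The left side does not depend on the order of the columns. For any one
prescribed $B$ we may therefore assume $E(B)=\emptyset$, by listing its columns
first.

For principal moduli the terms can be made explicit. If $c_j$ is in the span of
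the columns of $C_B$, then $z\mapsto z\lambda_j$ induces a map
$\bar\lambda_j:Q_B\to K/R$, which is zero when $j\in B$.

\begin{lm}\label{lm:principal}
For every nonzero $a\in R$,
\begin{equation}\label{eq:principal}
\beta_r(aR)=\sum_{|B|=r}\bigl|\{z\in Q_B: az=0,\
\bar\lambda_j(z)\ne0\text{ for all }j\in E(B)\}\bigr| .
\end{equation}
\end{lm}

\begin{proof}
Let $B\subseteq J\subseteq B\cup E(B)$. The group $Y_J(aR)$ consists of the
vectors $az$ with $z\in R^B$, $az\in P_B$ and $z\lambda_j\in R$ for all
$j\in J$. Hence
\[
[Y_J(aR):aP_B]
=\bigl|\{z\in Q_B: az=0,\ \bar\lambda_j(z)=0\text{ for all }j\in J\}\bigr| .
\]
For $J=B$ this is the order of the kernel of $a$ on the finite group $Q_B$,
which equals $|Q_B/aQ_B|$. So \eqref{eq:index} gives
$d_J(aR)=[Y_J(aR):aP_B]$. Summing over $J$ with the signs $(-1)^{|J|-|B|}$
yields the term of \eqref{eq:principal} belonging to $B$.
\end{proof}

Let $\rho$ be any period of $\beta_r$, and let $|B|=r$. Order the columns so
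that $E(B)=\emptyset$. Take nonzero elements $a\in\rho$ and
$a'\in\rho\cap\fe_r$. By Lemma \ref{lm:cong}, $\beta_r(aR)=\beta_r(a'R)$. For
$a'$, the condition $a'z=0$ in \eqref{eq:principal} always holds. So each term
for $a$ is at most the corresponding term for $a'$, and the two sums must agree
term by term. The term belonging to $B$ now shows that $aQ_B=0$. Since $a$ and
$B$ were arbitrary, $\rho\subseteq\fe_r$.

Together with Lemmas \ref{lm:index} and \ref{lm:periodic}, this proves our main
theorem.

\begin{theorem}\label{thm:main}
Let $R$ be a residually finite domain, and let $C$ be an $m\times n$ matrix
over $R$ with nonzero columns. Then $|M(\calA_I)|=f_I(N(I))$ for every nonzero
right ideal $I$, and the constituents $f_I$ form a finite set of monic
polynomials of degree $m$. The constituent $f_I$ depends only on the congruence
class of $I$ modulo the ideal $\rho_0$ in \eqref{eq:rho0}, and $\rho_0$ is the
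minimum period. More precisely, for $0\le r\le\rank C$ the coefficient of
$t^{m-r}$ has minimum period $\fe_r$.
\end{theorem}

When $R$ is commutative, Lemma \ref{lm:cong} shows in addition that, among
invertible ideals $I$, the constituent depends only on $I+\rho_0$.

\begin{rem}\label{rem:unique}
Suppose that $R$ is an order as in Lemma \ref{lm:cong}, or is commutative with
infinitely many maximal ideals. Then $1+(\rho\cap\rho_0)$ contains a nonzero
central non-unit $s$. The moduli $s^kI$ are congruent to $I$ modulo
$\rho\cap\rho_0$ and have unbounded norms. So if the counting function agrees
with a polynomial in the norm on the class of $I$ modulo $\rho$, that
polynomial is $f_I$. Thus the constituents and the minimum period are
determined by the counting function alone. Over a semilocal ring a class may
be finite, which is why we fixed the constituents by \eqref{eq:f}.
\end{rem}

Let us apply the theorem to \eqref{eq:example}. The modules $Q_B$ vanish for
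$|B|=1$. For $|B|=2$ they are $R/cR$ with $c=2$, $2i$, $2-2i$. Hence
\[
\rho_0=2R\cap2iR\cap(2-2i)R=4(1+i)\calO .
\]
Let $I=aL$, where $0\ne a\in\rho_0$ and $L$ is $R$ or $\calO$. The elements of
$R/I$ killed by $c$ form the group $ac^{-1}L/aL$. So the pairwise intersections
have $4$, $4$ and $8$ points. The triple intersection is isomorphic to
$\frac a2(L\cap iL)/aL$, which has order $2$ for $L=R$ and order $4$ for
$L=\calO$. Therefore
\[
f_{aR}(t)=t^2-3t+14,\qquad f_{a\calO}(t)=t^2-3t+12 .
\]
For a positive integer $q$, the ideals $4(1+i)qR$ and $8q\calO$ both have norm
$32q^2$, and both lie in any given $\rho$ when $q$ is suitably chosen. Yet
their complements have different sizes.

\begin{rem}
Over a Dedekind domain the constituents have integer coefficients. In general
they need not. Let $\theta$ be a primitive eighth root of unity, and take
\[
R=\bbZ+2\bbZ[\theta],\quad c_1=(2,2\theta,2\theta^2,2\theta^3)^T,\quad
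c_2=\theta c_1,\quad I=2\bbZ+2\theta^2\bbZ+4\bbZ[\theta].
\]
Then $N(I)=8$, $[2\bbZ[\theta]:I]=4$ and $I\cap\theta^{-1}I=4\bbZ[\theta]$. By
\eqref{eq:d}, $d_{\{1\}}(I)=d_{\{2\}}(I)=2$ and $d_{\{1,2\}}(I)=\frac12$. So
$f_I(t)=t^4-\frac72t^3$.
\end{rem}

\begin{rem}
The non-central theorem of \cite{ktt11} extends too. For equations $xc_j=b_j$
with $b_j\in R$, the intersection indexed by $J$ is empty or a coset of
$H_{J,I}$. If $xC_J=b_J$ has no solution over $K$, there is a column $\mu$ over
$R$ with $C_J\mu=0$ and $b_J\mu\ne0$. The intersection is then empty unless $I$
is one of the finitely many moduli containing $b_J\mu$. If there is a solution,
then $b_j=b_B\lambda_j$ for $j\in J$. The intersection is then nonempty exactly
when some $y\in P_B-b_B$ has $y\lambda_j\in I$ for all $j\in J$. As in Lemma
\ref{lm:periodic}, the map $y\mapsto uy$ carries this property to congruent
moduli. So $\rho_0$ is a period once finitely many moduli are excluded. It need
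not be the minimum period, even over $\bbZ$ \cite{hty}.
\end{rem}

\subsection{Characteristic polynomial of the arrangement over $K$}

By Whitney's formula, the characteristic polynomial of $\calA$ is
$\chi(\calA,t)=\sum_J(-1)^{|J|}t^{m-\ell(J)}=f_R(t)$. The next result says
exactly which moduli can be used to compute it. For comparisons of coefficients
over $\bbZ$, see Chen and Wang \cite{chw}.

\begin{theorem}
For every modulus $I$ and $0\le r\le\rank C$, we have
$\beta_r(I)\ge\beta_r(R)>0$. If $R$ is commutative, then
$\beta_r(I)=\beta_r(R)$ if and only if $I+\fe_r=R$; hence
$f_I(t)=\chi(\calA,t)$ if and only if $I+\rho_0=R$.
\end{theorem}

\begin{proof}
For $I=R$ every $H_{J,I}$ is a single point. So by \eqref{eq:positive},
$\beta_r(R)$ is the number of $B$ with $|B|=r$ and $E(B)=\emptyset$, which is
positive. Keeping only these terms for a general $I$, we get
\begin{equation}\label{eq:lower}
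\beta_r(I)\ \ge\sum_{|B|=r,\ E(B)=\emptyset}|Q_B/IQ_B|\ \ge\ \beta_r(R).
\end{equation}
Let $R$ be commutative. If equality holds, then by reordering the columns we
find $Q_B=IQ_B$ for every $B$ of size $r$. Nakayama's lemma gives
$I+\fe(B)=R$ for each of them, so $I+\fe_r=R$. Conversely, if $I+\fe_r=R$, then
$I\equiv R$ modulo $\fe_r$, with $u=1$ and any nonzero $s\in I\cap(1+\fe_r)$.
\end{proof}

\section{Converses of the main theorem}
\label{sec:converse}

All rings in this section are commutative. We write $f_{J,I}$ for the
constituent at $I$ of the subarrangement defined by $C_J$, with
$f_{\emptyset,I}=t^m$. M\"obius inversion of \eqref{eq:f} gives
\begin{equation}\label{eq:inversion}
d_J(I)\,t^{m-\ell(J)}=\sum_{J'\subseteq J}(-1)^{|J'|}f_{J',I}(t).
\end{equation}

\subsection{The gcd property}

An arrangement has the {\it gcd property} if, for some $\rho$, the constituent
$f_I$ depends only on $I+\rho$.

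\begin{theorem}\label{thm:gcd}
All subarrangements of $\calA$ have the gcd property if and only if
$F_J:=Q_J/T_J$ is projective for every $J$. In that case one can take
$\rho=\rho_0$.
\end{theorem}

\begin{proof}
The rank of $F_J$ is $|J|-\ell(J)$. If $F_J$ is projective, then
$Q_J\cong T_J\oplus F_J$, and \eqref{eq:d} gives $d_J(I)=|T_J/IT_J|$. This
depends only on $I+\rho_0$.

Conversely, suppose that all subarrangements have the gcd property. By
\eqref{eq:inversion}, there is $\rho\subseteq\rho_0$ such that $d_J(I)$ depends
only on $I+\rho$. Take a nonzero $a\in\rho$. Since $a$ kills $T_J$ and $F_J$ is
torsion-free, we have $aQ_J\cap T_J=0$. So for every nonzero ideal $L$,
\[
|Q_J/aLQ_J|=|T_J|\,|F_J/aF_J|\,|F_J/LF_J|,\qquad N(aL)=N(aR)N(L).
\]
For a nonzero maximal ideal $\fm$ we have $a\fm+\rho=aR+\rho$, and therefore
\[
1=\frac{d_J(a\fm)}{d_J(aR)}=\frac{|F_J/\fm F_J|}{N(\fm)^{\rank F_J}} .
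\]
Thus $(F_J)_\fm$ is generated by $\rank F_J$ elements, so it is free. Hence
$F_J$ is projective.
\end{proof}

\begin{co}\label{co:dedekind}
Every arrangement over $R$ has the gcd property if and only if $R$ is a
Dedekind domain (or a field).
\end{co}

\begin{proof}
Over a Dedekind domain, finitely generated torsion-free modules are projective.
Otherwise $R$ has a non-projective ideal $L$, with nonzero generators
$l_1,\ldots,l_n$ and $n\ge2$. Let the rows of $C$ generate the relations among
the $l_j$. The relations $l_kl_j-l_jl_k=0$ show that no column is zero, and
$F_{\{1,\ldots,n\}}\cong L$ is not projective.
\end{proof}

\subsection{Constituents detect congruence classes}

We next show that congruence is no finer than it has to be. The first step is
to combine several matrices into one arrangement.

\begin{lm}\label{lm:product}
Given finitely many matrices with nonzero columns, there is an arrangement
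whose constituent at $I$ determines all the numbers $d_J(I)$ of all these
matrices.
\end{lm}

\begin{proof}
List the nonempty subarrangements of the given arrangements as
$\calA_1,\ldots,\calA_k$, with constituents $g_1,\ldots,g_k$ at $I$. Let $D$
exceed all their dimensions. Form the block diagonal matrix with $D^{\nu-1}$
copies of the matrix of $\calA_\nu$ for each $\nu$. Its constituent is
$\prod_\nu g_\nu^{D^{\nu-1}}$. Write the multiplicity of a complex root of this
product in base $D$. The digits are its multiplicities in the monic polynomials
$g_\nu$. So the product determines every $g_\nu$, and \eqref{eq:inversion}
applies.
\end{proof}

\begin{theorem}\label{thm:separate}
For every $\rho$ and every modulus $I$, there is an arrangement such that
$f_{I'}=f_I$ implies $I'\equiv I$ modulo $\rho$. If $R$ is an order in a number
field, a single arrangement, depending only on $\rho$, works for all $I$.
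\end{theorem}

The proof adapts the way in which Lov\'asz \cite{lov} recovers a finite
structure from numbers of homomorphisms, with densities in place of numbers.

\begin{proof}
For nonzero fractional ideals $X,Y$, write $(X:Y)=\{u\in K:uY\subseteq X\}$.
For nonzero fractional ideals $\fa,L$ and a modulus $I'$, put
\[
\delta_{I'}(\fa,L):=\frac{N(I')}{[\fa:\fa\cap(I':L)]} .
\]
Choose nonzero generators $b_h$ of $\fb=\fa\cap(R:L)$ and $l_1,\ldots,l_k$ of
$L$. The matrix $(b_hl_j)$ has entries in $R$ and rank one, and its rows
generate $\fb\cdot(l_1,\ldots,l_k)$. Since $\fb\cap(I':L)=\fa\cap(I':L)$,
formula \eqref{eq:d} for this matrix reads
\begin{equation}\label{eq:delta}
d_{\{1,\ldots,k\}}(I')=[\fa:\fb]\,\delta_{I'}(\fa,L).
\end{equation}

From now on let $\fa=(\rho:I)$, and let $\calL$ be the finite set of fractional
ideals $L$ with $I\subseteq L\subseteq(I:\rho)$. By \eqref{eq:delta} and Lemma
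\ref{lm:product}, there is an arrangement for which $f_{I'}$ determines
$\delta_{I'}(\fa,L)$ and $\delta_{I'}(\fa+R,L)$ for all $L\in\calL$. We show
that it has the required property.

Consider the sets
\[
U_{I'}(L):=(1+\fa)\cap(I':L),\qquad
U^*_{I'}:=U_{I'}(I)\setminus\bigcup_{L\in\calL,\ L\ne I}U_{I'}(L).
\]
They are unions of cosets of one subgroup of finite index in $\fa$. So each has
a density in $1+\fa$, which is positive unless the set is empty. Put
$X=(I':L)$. The set $U_{I'}(L)$ is nonempty if and only if $\fa+X=\fa+R+X$.
Comparing the indices of $X$ in these two groups, we see that this means
$\delta_{I'}(\fa,L)=\delta_{I'}(\fa+R,L)$. In that case $U_{I'}(L)$ is a coset
of $\fa\cap X$, of density $\delta_{I'}(\fa,L)/N(I')$. Thus $f_{I'}$ determines
$N(I')$ times the density of $U_{I'}(L)$. The family $\calL$ is closed under
sums, and $U_{I'}(L)\cap U_{I'}(L')=U_{I'}(L+L')$. By inclusion-exclusion,
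$f_{I'}$ also determines $N(I')$ times the density of $U^*_{I'}$.

Suppose that $f_{I'}=f_I$. Since $1\in U^*_I$, the set $U^*_{I'}$ has positive
density, so it contains some $u\ne0$. Then $uI\subseteq I'$ and
$(u-1)I\subseteq\rho$. The fractional ideal $L=u^{-1}I'\cap(I:\rho)$ belongs to
$\calL$ and satisfies $u\in U_{I'}(L)$, so $L=I$. This says that no nonzero
element of the finite module $W=u^{-1}I'/I$ is killed by $\rho$. But every
maximal ideal containing $\Ann W$ kills a nonzero element of $W$. Hence
$\Ann W+\rho=R$, and there is a nonzero $s\in(1+\rho)\cap\Ann W$. It satisfies
$sI'\subseteq uI$, so \eqref{eq:cong} holds.

Now let $R$ be an order in a number field. By the Jordan--Zassenhaus theorem
there are moduli $L_1,\ldots,L_p$ such that every modulus has the form $aL_\nu$
with $a\in K$. We first note that a function $\delta_{I'}(\fa,L)$ is unchanged
when $(\fa,L)$ is replaced by $(a\fa,a^{-1}L)$. For $I=aL_\nu$, this turns the
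test pairs used above into
\[
(\fa_\nu,L')\quad\text{and}\quad(\fa_\nu+aR,L'),\qquad
\fa_\nu=(\rho:L_\nu),\quad L_\nu\subseteq L'\subseteq(L_\nu:\rho).
\]
Here $\fa_\nu\subseteq\fa_\nu+aR\subseteq(R:L_\nu)$. So only finitely many
pairs occur as $I$ varies, and Lemma \ref{lm:product} provides one arrangement
for all of them.
\end{proof}

\subsection{The class of rings}
\label{subsec:rings}

In this subsection, $R$ is any commutative Noetherian ring whose maximal ideals
have finite index. Every finitely generated commutative ring is of this kind. A
modulus now means an ideal of finite index. We consider a condition much weaker
than periodicity:
\begin{enumerate}
\item[(F)] There is a finite set of polynomials such that, for each modulus
$I$, some member $g$ of the set satisfies $|M(\calA_I)|=g(N(I))$.
\end{enumerate}

\begin{theorem}\label{thm:rings}
Every arrangement over $R$ satisfies {\rm (F)} if and only if $R$ is finite or
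has a finite ideal $\fn$ such that $R/\fn$ is a residually finite domain.
\end{theorem}

\begin{proof}
We may assume that $R$ is infinite. Suppose that $\fn$ exists. Let $\ell(J)$ be
the rank of $C_J$ over $R/\fn$, and put $G=(I+\fn)/I$. The snake lemma gives an
exact sequence
\[
0\to\ker(G^m\to G^J)\to H_{J,I}\to H_{J,I+\fn}\to G^J/G^mC_J .
\]
Since $|G|\le|\fn|$, the ratios $|H_{J,I}|/|H_{J,I+\fn}|$ and $N(I)/N(I+\fn)$
take finitely many values. Apply Lemma \ref{lm:index} to $R/\fn$; its proof
allows zero columns. It follows that $|H_{J,I}|/N(I)^{m-\ell(J)}$ takes
finitely many values, and inclusion-exclusion gives (F).

Conversely, assume (F) for the $1\times1$ matrices $(a)$, $a\ne0$. Put
$h(I)=|R/(I+aR)|$ and $k(I)=|(I+aR)/I|$. Then $N=hk$ and
$|M(\calA_I)|=N(I)-h(I)$. Neither $h$ nor $k$ decreases when $I$ shrinks. If
both were unbounded, taking intersections would give a sequence of moduli along
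which both tend to infinity. By (F), along a subsequence we would have
$h=g(N)$ for one polynomial $g$. Then $g(N)\to\infty$ and $g(N)/N\to0$, which
is impossible. So $h$ or $k$ is bounded.

By Krull's intersection theorem, every finite subset of $R$, or of $R/aR$, maps
injectively to some finite quotient. Hence $R/aR$ or $aR$ is finite. Let $\fn$
be the ideal of all $a$ for which $aR$ is finite. It is finitely generated, so
it is finite. Every nonzero ideal of $R/\fn$ has finite index. Finally, if
$ab\in\fn$ and $b\notin\fn$, then $abR$ and $aR/abR$ are finite, so $a\in\fn$.
Thus $R/\fn$ is a domain.
\end{proof}

Over a domain, (F) can be decided for each essential arrangement separately.

\begin{theorem}
Suppose that $R$ is a domain and $\rank C=m$. Then $\calA$ satisfies {\rm (F)}
if and only if every maximal ideal that contains a nonzero $m\times m$ minor of
$C$ has height one.
\end{theorem}

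\begin{proof}
Formulas \eqref{eq:d}, \eqref{eq:f}, \eqref{eq:positive} and \eqref{eq:lower}
remain valid here, since they use only the finiteness of $R/I$.

Assume the condition on heights. The maximal ideals in question are minimal
primes of the minors, so there are finitely many of them. By the Chinese
remainder theorem, $d_J(I)$ is the product of the numbers $d_J(I_\fm)$ computed
over the local rings $R_\fm$. If $\fm$ contains a nonzero $m\times m$ minor,
then $R_\fm$ is a residually finite domain, and the factor takes finitely many
values by Lemma \ref{lm:index}. If not, every $C_B$ extends to a matrix that is
invertible over $R_\fm$, and the factor is $1$. This gives (F).

Now let $|B|=m$, and let $\det C_B$ lie in a maximal ideal $\fm$ of height
$h\ge2$. Put $N_k=N(\fm^k)$, so that $\log N_k$ is asymptotic to a positive
multiple of $k^h$. The Hilbert--Samuel multiplicity of a finitely generated
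module over $R_\fm$, taken in dimension $h$, is its rank times that of $R_\fm$
\cite[Theorem 14.8]{mat}. By the last expression in \eqref{eq:d}, $d_J(\fm^k)$
is therefore a power of $N(\fm)$ with an integer exponent of size $o(k^h)$. So
the coefficients of $f_{\fm^k}$ have a common denominator and numerators
bounded by $N_k^{o(1)}$.

If (F) held, one polynomial $g$ would satisfy $g(N_k)=f_{\fm^k}(N_k)$ for
infinitely many $k$, and $g\in\bbQ[t]$ by interpolation. For large such $k$,
clearing denominators in $g-f_{\fm^k}$ gives an integer polynomial with the
root $N_k$ and with coefficients smaller than $N_k$ in absolute value. Such a
polynomial is zero. So $\beta_m(\fm^k)$ would be constant for infinitely many
$k$. On the other hand, $\beta_m(\fm^k)\ge|Q_B/\fm^kQ_B|$ by \eqref{eq:lower}.
This tends to infinity, because the support of $Q_B$ is defined by $\det C_B$
and has dimension $h-1\ge1$ at $\fm$. Hence (F) fails.
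\end{proof}

For instance, an essential arrangement over the polynomial ring $\bbZ[T]$
satisfies (F) exactly when all its maximal minors are $0$ or $\pm1$.

\section{Periodicity of the intersection lattice}
\label{sec:lattice}

We return to an arbitrary residually finite domain. Let $L(\calA_I)$ be the
lattice of the subgroups $H_{J,I}$, ordered by reverse inclusion.

In the example \eqref{eq:example}, let $0\ne a\in\rho_0$. For $I=aR$, the three
pairwise intersections and the triple intersection are all distinct, and the
lattice has eight elements. For $I=a\calO$, we have
$H_{\{1,2\},I}=H_{\{1,3\},I}=H_{\{1,2,3\},I}\ne H_{\{2,3\},I}$, and the lattice
has six elements. So $I+\rho$ does not determine the lattice either, and
congruence is again needed.

For each pair $(J,j)$ with $\ell(J\cup\{j\})>\ell(J)$, define the left ideal
\[
\fd(J,j):=\{xc_j: x\in R^m,\ xC_J=0\}.
\]
It contains $\rho_0$. Indeed, let $B$ be a maximal independent subset of $J$,
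and let $a\in\rho_0$. Since $a$ kills $Q_{B\cup\{j\}}$, there is $x\in R^m$
with $xC_B=0$ and $xc_j=a$, and then $xC_J=0$. Call a modulus
{\it exceptional} if it contains some $\fd(J,j)$. Exceptional moduli contain
$\rho_0$, so there are finitely many of them.

\begin{theorem}\label{thm:lattice}
Let $I$ and $I'$ be non-exceptional moduli that are congruent modulo $\rho_0$.
Then, for all $J$ and $j$, the inclusions $H_{J,I}\subseteq H_{j,I}$ and
$H_{J,I'}\subseteq H_{j,I'}$ are equivalent. Hence $H_{J,I}\mapsto H_{J,I'}$ is
an isomorphism $L(\calA_I)\simeq L(\calA_{I'})$.
\end{theorem}

\begin{proof}
If $\ell(J\cup\{j\})>\ell(J)$, then $H_{J,I}\subseteq H_{j,I}$ would force
$\fd(J,j)\subseteq I$. So neither inclusion holds. If the ranks are equal, then
$H_{J,I}\subseteq H_{j,I}$ is equivalent to $d_J(I)=d_{J\cup\{j\}}(I)$. By
Lemma \ref{lm:periodic}, this condition is the same for $I$ and $I'$.
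\end{proof}

Over $\bbZ$, let $S_JC_JT$ be a Smith normal form of $C_J$, with $S_\emptyset$
the identity matrix. Then $\fd(J,j)$ is generated by the last $m-\ell(J)$
entries of $S_Jc_j$. So an exceptional $q$ divides $\rho_0$ and is at most the
bound $q_0$ of \cite{ktt08}, and Theorem \ref{thm:lattice} contains
\cite[Theorem 3.1]{ktt08}.

\end{document}
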